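\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Symp}{\mathrm{Symp}}
\newcommand{\flux}{\mathrm{Flux}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\APL}{A_{\mathrm{PL}}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title[The flux homomorphism in homology]{The flux homomorphism in the homology of discrete symplectomorphism groups of surfaces}
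\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(S,\omega)$ be a closed surface of genus at least two and area one. Kotschick and Morita determined which continuous cohomology classes of $H^1(S;\RR)$ vanish when pulled back by the flux homomorphism. We study the corresponding problem for the discrete group $H^1(S;\RR)$. We show that a homology class with algebraic coordinates, of any degree, comes from $\Symp_0(S,\omega)$ if and only if it satisfies an explicit cubic condition. We also classify the real subspaces of $H^1(S;\RR)$ all of whose homology classes lift: they are the isotropic subspaces and the planes. As an application, all powers of the discontinuous class of Kotschick and Morita are non-zero in every genus at least two.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorem}

Let $S$ be a closed connected oriented surface of genus $g\geq 2$, with a symplectic form $\omega$ of total area $1$. Set $G=\Symp_0(S,\omega)$ and $V=H^1(S;\RR)$, and let $b$ be the intersection form on $V$. The flux homomorphism $\flux\colon G\to V$ is surjective, and its kernel is perfect \cite{Ban}. We regard $G$ and $V$ as discrete groups and set
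\[
\II_k=\mathrm{Im}\bigl(\flux_*\colon H_k(G;\QQ)\to H_k(V;\QQ)=\ext^k_\QQ V\bigr).
\]
To determine $\II_*$ is to find all the relations among the rational characteristic classes of flat $G$-bundles that are defined by the flux.

Kotschick and Morita \cite{KM2} observed that there is no relation in degree two. In higher degrees they solved the problem for \emph{continuous} classes, that is, for $\RR$-multilinear alternating forms on $V$.

\begin{thm}[Kotschick--Morita {\cite[Theorem 5]{KM2}}]\label{thm=KM}
The kernel of $\flux^*\colon \ext^*_\RR V^*\to H^*(G;\RR)$ is the ideal generated by $b\wedge V^*$.
\end{thm}

Continuous classes see only a finite-dimensional real quotient of $\ext^*_\QQ V$, and they see nothing of $\II_k$ for $k>g$. The remaining classes are discontinuous invariants in the sense of Morita \cite{Mor}. Nariman \cite{Nar} studied the homology of discrete symplectomorphism groups, and the classes of \cite{KM2}, by homotopy theory. To the best of our knowledge, however, $\II_k$ has not been determined for any $k\geq 3$.

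Define an alternating trilinear map $T\colon V^3\to V$ by
\[
T(x,y,z)=b(x,y)z+b(y,z)x+b(z,x)y,
\]
and define $\partial\colon \ext^k_\QQ V\to V\otimes_\QQ\ext^{k-3}_\QQ V$ by
\[
\partial(x_1\wedge\dots\wedge x_k)=\sum_{p<q<r}(-1)^{p+q+r}\,T(x_p,x_q,x_r)\otimes\bigwedge_{i\neq p,q,r}x_i .
\]
For $k\leq 2$ we set $\partial=0$. Let $K\subset\RR$ be the field of real algebraic numbers. Our main result is the following.

\begin{thm}[Main theorem]\label{thm=main}
Let $k\geq 0$ and $z\in\ext^k_\QQ H^1(S;K)$. Then $z$ belongs to $\II_k$ if and only if $\partial z=0$.
\end{thm}

The necessity of the condition holds for all real coordinates and follows quickly from Theorem~\ref{thm=KM}. The content of Theorem~\ref{thm=main} is the existence of cycles. They can be counted as follows.

\begin{cor}\label{cor=count}
Let $F\subset\RR$ be a number field of degree $d$. Then
\[
\sum_k \dim_\QQ\bigl(\II_k\cap\ext^k_\QQ H^1(S;F)\bigr)\,t^k
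=\Bigl(t^2+\sum_{j=0}^{g}\Bigl[\tbinom{2g}{j}-\tbinom{2g}{j-2}\Bigr]t^j\Bigr)^{d}.
\]
In particular, the top degree in which this intersection is non-zero is $dg$.
\end{cor}

\subsection{Versions for arbitrary real fluxes}

The next two theorems need no arithmetic assumption.

\begin{thm}[Subspaces whose homology lifts]\label{thm=subspace}
Let $U$ be a real linear subspace of $V$. Then $\ext^k_\QQ U\subset\II_k$ for every $k$ if and only if $U$ is isotropic or $\dim_\RR U=2$.
\end{thm}

\begin{thm}\label{thm=three}
The sequence $H_3(G;\QQ)\xrightarrow{\flux_*}\ext^3_\QQ V\xrightarrow{T}V\to 0$ is exact.
\end{thm}

Kotschick and Morita \cite{KM2} defined a class $\tilde\alpha\in H^2(\Symp(S,\omega);\Sym^2_\QQ\RR)$ of the discrete group. If we restrict it to $G$ and apply the multiplication $\Sym^2_\QQ\RR\to\RR$, we obtain a non-zero multiple of $\flux^*b$. They proved that its power $\tilde\alpha^k$, with coefficients in $\Sym^k_\QQ(\Sym^2_\QQ\RR)$, is non-zero when $g$ is large compared with $k$. We remove the restriction on the genus.

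\begin{cor}\label{cor=alpha}
For every $g\geq 2$ and every $k\geq 1$, the restriction of $\tilde\alpha^k$ to $G$ is non-zero.
\end{cor}

\begin{proof}[Proof of Corollary~$\ref{cor=alpha}$ modulo Theorem~$\ref{thm=subspace}$]
Take $x,y\in V$ with $b(x,y)=1$. Take real numbers $p_i,q_j$ $(1\leq i,j\leq k)$ whose $k^2$ products $p_iq_j$ are linearly independent over $\QQ$. The class $p_1x\wedge q_1y\wedge\dots\wedge p_kx\wedge q_ky$ belongs to $\II_k$. On it, the $k$-th power of $b$ with coefficients in $\Sym^k_\QQ\RR$ takes the value $\pm k!\det(p_iq_j)$, where the determinant is computed in the symmetric algebra. This is the determinant of a matrix of independent variables, so it is non-zero.
\end{proof}

Commuting elements of $G$ have orthogonal fluxes, by a theorem of Kawasaki, Kimura, Matsushita and Mimura \cite{KKMM}. Together with Theorem~\ref{thm=subspace}, this gives the following.

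\begin{cor}
Let $U\subset V$ be a non-isotropic plane. Then every rational homology class of $U$ lifts to $G$, but the inclusion $U\to V$ does not lift to a homomorphism $U\to G$.
\end{cor}

\begin{remark}
We do not determine all of $\II_*$. For $k\geq 4$ and classes with transcendental coordinates, we do not know whether $\partial z=0$ implies $z\in\II_k$ beyond the cases given by the theorems above.
\end{remark}

\subsection{Strategy of the proof}

As in \cite{Nar}, we use a theorem of McDuff to replace cycles in $G$ by area-preserving Haefliger structures on products $B\times S$. The transverse area class $v$ of such a structure satisfies $v^2=0$, and the cubic condition is one K\"unneth component of this equation. We prove a converse: a solution of this equation with coefficients in a number field $F$ is realized by a Haefliger structure, in the sense of rational homotopy theory.

The structures come from the affine action of $F^2\rtimes\SL_2(F)$ on the plane. The $\SL_2(F)$-invariant part of $H^*(F^2;\QQ)$ is the universal algebra with an $F$-valued class of degree two and square zero. Complete reducibility allows us to descend the classifying map to this invariant part. The normal bundle must then be changed to $TS$. For this step we use the vanishing of the first cohomology of $\SL_2(F)$ and the non-vanishing of its Euler class.

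\subsection*{Organization of the paper}
Section~\ref{sec=prelim} collects the results that we quote. Section~\ref{sec=constr} constructs the Haefliger structures. Section~\ref{sec=main} proves Theorem~\ref{thm=main} and Corollary~\ref{cor=count}, and Section~\ref{sec=real} proves Theorems~\ref{thm=subspace} and~\ref{thm=three}.

From now on, tensor products, exterior powers and duals $P^\vee$ are taken over $\QQ$. An \emph{algebra} is a graded commutative $\QQ$-algebra. For an algebra $C$ and a field $F\subset\RR$, products in $C\otimes F$ use the multiplication of $F$. We write $\omega$ also for the generator of $H^2(S;\QQ)$, and we set $\chi=2-2g$.

\section{Preliminaries}\label{sec=prelim}

\subsection{Area-preserving Haefliger structures}\label{subsec=haef}

Let $B\Gamma$ be the classifying space of the groupoid of germs of diffeomorphisms of $\RR^2$ that preserve $dx\wedge dy$. It has a normal bundle $\nu\colon B\Gamma\to B\SL_2(\RR)\simeq K(\ZZ,2)$, with Euler class $e$, and a transverse area class $v\in H^2(B\Gamma;\RR)$. The homotopy fiber of $\nu$ is simply connected, and $v$ identifies its second homotopy group with $\RR$; see \cite{Hae,McD}. Hence $B\Gamma$ is simply connected, and
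\begin{equation}\label{eq=pi2}
(e,v)\colon\pi_2(B\Gamma)\otimes\QQ\xrightarrow{\ \cong\ }\QQ\oplus\RR .
\end{equation}

Regard $\nu$ as a fibration, and consider the space of lifts of the map $S\to B\SL_2(\RR)$ that classifies $TS$. Its components are distinguished by the value of $v$ on $[S]$. Let $\LL$ be the component on which this value is $1$. The $(1,1)$-component of the pullback of $v$ to $\LL\times S$ is a class $\gamma\in H^1(\LL;V)$.

With its usual topology $G$ is contractible, by the theorems of Moser and Earle--Eells. So the universal flat $S$-bundle over the classifying space $BG$ of the discrete group is a product, and its horizontal foliation defines a map $BG\to\LL$.

\begin{thm}[McDuff \cite{McD}; see also \cite{Nar}]\label{thm=McD}
The map $BG\to\LL$ induces an isomorphism in integral homology.
\end{thm}

The pullback of $\gamma$ to $BG$ is the flux homomorphism, up to a sign that plays no role \cite{KM1}. Therefore $\II_k$ is the image of $\gamma_*\colon H_k(\LL;\QQ)\to H_k(V;\QQ)$.

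\subsection{Lie models}\label{subsec=lie}

Fix the degree $k$ under consideration and a sufficiently large integer $N$. Let $Z$ be the rationalization of the $N$-th Postnikov section of $B\Gamma$. The classes $e$ and $v$ are defined on $Z$. Define $\LL_Z$ and $\gamma\in H^1(\LL_Z;V)$ as above, with $e\colon Z\to K(\QQ,2)$ in place of $\nu$.

For a fibration with simply connected fiber over a finite complex, each component of the space of sections is nilpotent, and fiberwise rationalization rationalizes it \cite{Mol}. Since $N$ is large, $\LL\to\LL_Z$ induces an isomorphism on $H_k(-;\QQ)$. Thus
\begin{equation}\label{eq=image}
\II_k=\gamma_*H_k(\LL_Z;\QQ).
\end{equation}

We use homological grading for differential graded (dg) Lie algebras over $\QQ$. A \emph{Maurer--Cartan element} of a nilpotent dg Lie algebra $\fg$ is an element $t\in\fg_{-1}$ with $dt+\frac12[t,t]=0$. It defines a differential $d_t=d+[t,-]$. The group $\exp\fg_0$ acts on such elements by
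\begin{equation}\label{eq=gauge}
\exp(x)\cdot t=t-\sum_{n\geq0}\frac{(\mathrm{ad}\,x)^n}{(n+1)!}\,d_tx .
\end{equation}
Let $\MC(\fg)$ be the Kan complex whose $n$-simplices are the Maurer--Cartan elements of $\APL(\Delta^n)\otimes\fg$, where $\APL$ denotes rational polynomial forms.

There is a dg Lie algebra $L$, concentrated in finitely many positive degrees and hence nilpotent, with $Z\simeq\MC(L)$; see \cite{Qui,BFMT}. We identify these two spaces. By \eqref{eq=pi2}, $H_1(L)=\QQ\oplus\RR$. We need the following standard facts.

\begin{prop}[\cite{Get,Ber}]\label{prop=MC}
\leavevmode
\begin{enumerate}[$(1)$]
\item The components of $\MC(\fg)$ correspond to the orbits of \eqref{eq=gauge}. There are natural isomorphisms $\pi_n(\MC(\fg),t)\cong H_{n-1}(\fg,d_t)$, where $H_0$ carries the Baker--Campbell--Hausdorff product.
\item A quasi-isomorphism $C\to C'$ of commutative dg algebras induces a weak equivalence $\MC(C\otimes L)\to\MC(C'\otimes L)$.
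\item For a simplicial set $Y$ there is a natural map $\MC(\APL(Y)\otimes L)\to\mathrm{Map}(Y,Z)$. It is a weak equivalence if $H_*(Y;\QQ)$ is finite-dimensional.
\end{enumerate}
\end{prop}

No finiteness of the dimension of $L$ is needed here. Indeed, (2) and (3) reduce along the lower central series to the case of abelian $L$. There, (3) is the identity $H^*(Y;\QQ)\otimes E=H^*(Y;E)$ for a $\QQ$-vector space $E$.

Let $t\in C\otimes L$ be a Maurer--Cartan element. Its component in $C^2\otimes L_1$ determines an element of $H^2(C)\otimes(\QQ\oplus\RR)$, which we call the \emph{class} of $t$. In (3), the class is the pullback of $(e,v)$.

\subsection{The group $\SL_2(F)$}

Let $F\subset\RR$ be a number field with ring of integers $\mathcal{O}$, and set $H=\SL_2(F)$. We call a $\QQ H$-module \emph{algebraic} if it is a direct sum of finite-dimensional algebraic representations of the $\QQ$-group $\mathrm{Res}_{F/\QQ}\SL_2$. Such a module is semisimple, and its subquotients are algebraic. The subgroup $\SL_2(\mathcal{O})$ is Zariski dense in this $\QQ$-group.

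\begin{lem}\label{lem=H}
\leavevmode
\begin{enumerate}[$(1)$]
\item $H^1(H;M)=0$ for every algebraic module $M$.
\item The Euler class is non-zero in $H^2(H;\QQ)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The group $H$ is the directed union of the finitely generated groups $H_m=\SL_2(\mathcal{O}[1/m])$, $m\geq2$. By Serre \cite[\S3]{Ser}, the first cohomology of $H_m$ vanishes in every finite-dimensional representation of characteristic zero. Hence $H^1(H_m;M)=0$. Write $M=M^H\oplus M'$ as $H$-modules. By Zariski density, $M'$ has no non-zero $H_m$-invariant vector. So a cocycle on $H$ restricts on $H_m$ to the coboundary of a unique element of $M'$. By uniqueness, this element is independent of $m$.

(2) Let $\tilde H$ be the preimage of $H$ in the universal cover of $\SL_2(\RR)$. If the Euler class vanished, there would be a homomorphism $\phi\colon\tilde H\to\QQ$ that is non-zero on $\pi_1(\SL_2(\RR))$. Let $p$ and $q$ be the lifts of
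$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$
along their one-parameter subgroups. Each is conjugate in $\tilde H$ to its fourth power, so $\phi(p)=\phi(q)=0$. But $(pqp)^4$ generates $\pi_1(\SL_2(\RR))$, a contradiction.
\end{proof}

\section{Construction of Haefliger structures}\label{sec=constr}

Let $F$ and $H$ be as above, and let $R\subset\RR$ be a finite-dimensional $F$-subspace. Set
\[
W=R\oplus R\subset\RR^2,\qquad A=\ext^*W^\vee=H^*(W;\QQ).
\]
Then $A$ is an algebraic $H$-module. The two coordinates of $\RR^2$ define elements $u_1,u_2\in A^1\otimes\RR$. Their product $u=u_1u_2\in A^2\otimes\RR$ is $H$-invariant. The goal of this section is the following.

\begin{prop}\label{prop=key}
Let $C$ be an algebra with zero differential, let $\psi\colon A^H\to C$ be a homomorphism, and let $\eta\in C^2$ satisfy $\eta^2=0$. Then $C\otimes L$ has a Maurer--Cartan element of class $(\eta,\psi(u))$.
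\end{prop}

\subsection{An invariant Maurer--Cartan element}

The affine action of $W\rtimes H$ on $\RR^2$ preserves $dx\wedge dy$. Since $\RR^2$ is contractible, the action defines a map
\[
\rho\colon B(W\rtimes H)=BW\times_H EH\longrightarrow Z .
\]
On $BW$ the normal bundle is trivial and the transverse area class is $u$. On $BH$ the class $e$ is the Euler class of Lemma~\ref{lem=H}. Moreover, $v=0$ on $BH$, because $H$ fixes the origin.

An element of $W^\vee$ is a simplicial $1$-cocycle on $BW$, and so defines a closed $1$-form with constant coefficients on each simplex. This gives an $H$-equivariant quasi-isomorphism $A\to\APL(BW)$. Set
\[
\fg=A\otimes L,\qquad \MM=\MC(\fg).
\]
Each $\fg_n$ is an algebraic $H$-module. By Proposition~\ref{prop=MC}, the map $\MM\to\mathrm{Map}(BW,Z)$ is an equivariant weak equivalence. It is therefore an equivalence on homotopy fixed points, and $\rho$ is represented by an equivariant map
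\[
\varphi\colon EH\to\MM .
\]
Let $\MM_0$ be the component that contains the image of $\varphi$. It is $H$-invariant, and its vertices have class $(0,u)$.

The next lemma is a form of the familiar fixed point argument for a reductive group acting on an orbit of a unipotent group.

\begin{lem}\label{lem=invariant}
The component $\MM_0$ has an $H$-invariant vertex $t$.
\end{lem}

\begin{proof}
Let $L=L^{(1)}\supset L^{(2)}\supset\cdots$ be the lower central series, and set $\fg^{(j)}=A\otimes L^{(j)}$. Suppose that a vertex $t$ of $\MM_0$ is invariant modulo $\fg^{(j)}$; for $j=1$ any vertex will do.

By \eqref{eq=gauge}, we have $\exp(x)\cdot t\equiv t$ modulo $\fg^{(j)}$ if and only if $d_tx\in\fg^{(j)}$. In that case $\exp(x)\cdot t\equiv t-d_tx$ modulo $\fg^{(j+1)}$. Hence the vertices of $\MM_0$ that are congruent to $t$ modulo $\fg^{(j)}$ project onto an affine subspace of $\fg_{-1}/\fg^{(j+1)}_{-1}$. This subspace is $H$-invariant, since both $\MM_0$ and the residue of $t$ modulo $\fg^{(j)}$ are.

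An invariant affine subspace of a semisimple module contains an invariant vector. So some vertex of $\MM_0$ is invariant modulo $\fg^{(j+1)}$. Since $L$ is nilpotent, the induction terminates.
\end{proof}

We record a consequence of the existence of $t$. Identify $\RR$ with $0\oplus\RR\subset H_1(L)$, and let $\beta\colon\RR\times\RR\to H_2(L)$ be the restriction of the bracket. It is symmetric and $\QQ$-bilinear, and it represents the Whitehead product. The following relation is a homotopical form of Rousseau's formula for the Calabi invariant of a commutator \cite{Rou}; compare \cite{Nar}.

\begin{lem}\label{lem=white}
For all $p,q\in\RR$, we have $\beta(p,q)=\beta(1,pq)$.
\end{lem}

\begin{proof}
Take $F=\QQ$ and $R=\QQ+\QQ p+\QQ q$. Let $t_n\in A^n\otimes L_{n-1}$ $(n\geq2)$ be the components of $t$. The Maurer--Cartan equation gives $dt_4+\frac12[t_2,t_2]=0$. Hence $\beta(u,u)=0$ in $A^4\otimes H_2(L)$. The value of $\beta(u,u)$ on $(1,0)\wedge(p,0)\wedge(0,1)\wedge(0,q)$ is $\pm2(\beta(1,pq)-\beta(p,q))$.
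\end{proof}

\subsection{Changing the normal bundle}

Fix $t$ as in Lemma~\ref{lem=invariant}; thus $t\in A^H\otimes L$.

\begin{lem}\label{lem=twist}
There is an element $s\in(A^H\otimes L)_1$ with $d_ts=0$ whose component in $A^0\otimes L_1=L_1$ represents $(1,0)\in\QQ\oplus\RR$.
\end{lem}

\begin{proof}
Let $\varphi_0\colon EH\to\MM_0$ be the constant map to $t$. The maps $\varphi$ and $\varphi_0$ define two sections of $\MM_0\times_HEH\to BH$. The induced homomorphisms of fundamental groups differ by a crossed homomorphism
\[
H\to\pi_1(\MM_0,t)=\exp H_0(\fg,d_t).
\]
The target has a finite $H$-invariant central series whose quotients are subquotients of $\fg_0$. Applying Lemma~\ref{lem=H}~(1) to these quotients in turn, we see that the crossed homomorphism is principal. So, after an equivariant homotopy of $\varphi$, the two sections agree over the $1$-skeleton of $BH$.

The augmentation $A\to\QQ$ induces an $H$-invariant map $\epsilon\colon\MM_0\to Z$, which is evaluation at the base point of $BW$. Set
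\[
\Pi=\epsilon_*\pi_2(\MM_0,t)\subset\pi_2(Z)=\QQ\oplus\RR .
\]
The map $\epsilon\circ\varphi$ descends to a map $BH\to Z$ homotopic to $\rho|_{BH}$. It is constant on the $1$-skeleton, and on each $2$-cell it represents an element of $\Pi$. Consequently, the pullback of $(e,v)$ to $BH$ takes values in $\Pi$ on $H_2(H;\QQ)$. This pullback is $(e,0)$, and $e\neq0$ by Lemma~\ref{lem=H}~(2). Therefore $(1,0)\in\Pi$.

By Proposition~\ref{prop=MC}~(1), the augmentation thus maps some $d_t$-cycle in $\fg_1$ to a representative of $(1,0)$. Let $s$ be the image of this cycle under the equivariant projection $\fg\to\fg^H=A^H\otimes L$. Since $t$ is invariant, this projection commutes with $d_t$. It also preserves the component in $A^0\otimes L$. Hence $s$ has the required properties.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{prop=key}$]
Set $t'=\psi(t)+\eta\,\psi(s)\in(C\otimes L)_{-1}$. Then
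\[
dt'+\tfrac12[t',t']=\psi\bigl(dt+\tfrac12[t,t]\bigr)+\eta\,\psi(d_ts)+\tfrac12\eta^2\,\psi([s,s])=0 .
\]
The class of $t'$ is $(0,\psi(u))+(\eta,0)$.
\end{proof}

\section{Proof of the Main Theorem}\label{sec=main}

\subsection{From Maurer--Cartan elements to cycles}

Fix a basis $e_1,\dots,e_{2g}$ of $H^1(S;\QQ)$. Let $P\subset V$ be a finite-dimensional $\QQ$-subspace, and set $E=\ext^*P^\vee$. The coordinates with respect to this basis define elements $\xi_i\in E^1\otimes\RR$. We set
\[
\gamma_P=\sum_i\xi_ie_i\in E^1\otimes V,\qquad
\theta=\sum_{i<j}b(e_i,e_j)\,\xi_i\xi_j\in E^2\otimes\RR .
\]
Thus $\theta$ is the restriction of $b$, and $\theta\xi_i$ is the $i$-th coordinate of the restriction of $T$.

\begin{prop}\label{prop=cycles}
Let $I\subset E^{\geq3}$ be a homogeneous ideal of $E$, and set $C=(E/I)\otimes H^*(S;\QQ)$. Suppose that, for some $a\in E^2\otimes\RR$, the dg Lie algebra $C\otimes L$ has a Maurer--Cartan element of class
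\begin{equation}\label{eq=class}
(\chi\omega,\ \omega+\gamma_P+a).
\end{equation}
Then every element of $\ext^kP$ that is annihilated by $I\cap E^k$ belongs to $\II_k$.
\end{prop}

\begin{proof}
Factor $E\to E/I$ as a relative Sullivan algebra $E\to M$ followed by a quasi-isomorphism $M\to E/I$. By Proposition~\ref{prop=MC}~(2), there is a Maurer--Cartan element of class \eqref{eq=class} in $M\otimes H^*(S;\QQ)\otimes L$. This element, and a cochain that identifies its class with \eqref{eq=class}, involve only finitely many generators of $M$. Both are therefore defined over a finitely generated Sullivan subalgebra $M'\supset E$.

Let $B$ be the spatial realization of $M'$, so that $M'\to\APL(B)$ is a quasi-isomorphism \cite{Sul}. The surface $S$ is formal. Hence Proposition~\ref{prop=MC}~(2) and (3) yield a map $B\times S\to Z$ that pulls $(e,v)$ back to \eqref{eq=class}.

The pullback of $e$ is the Euler class of $TS$, and the pullback of $v$ takes the value $1$ on $[S]$. So this map is homotopic to the adjoint of a map $B\to\LL_Z$, under which $\gamma$ pulls back to $\gamma_P$. By \eqref{eq=image}, $\II_k$ contains the image of the induced map $H_k(B;\QQ)\to\ext^kP$. This image is the annihilator of the kernel of $E^k\to H^k(M')$. That kernel is contained in the kernel of $E^k\to H^k(M)$, which is $I\cap E^k$.
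\end{proof}

\subsection{Proofs of Theorem~\ref{thm=main} and Corollary~\ref{cor=count}}

We begin with the easy direction.

\begin{lem}\label{lem=nec}
For every $k$, we have $\II_k\subset\Ker\partial$.
\end{lem}

\begin{proof}
The coordinates of $T$ belong to $b\wedge V^*$. By Theorem~\ref{thm=KM}, $T$ vanishes on $\II_3$. The map $\flux_*$ respects coproducts, so the $(3,k-3)$-component of the coproduct maps $\II_k$ into $\II_3\otimes\II_{k-3}$. The map $\partial$ is this component followed by $T\otimes\mathrm{id}$.
\end{proof}

The next lemma is the step that requires algebraic coordinates.

\begin{lem}\label{lem=universal}
In Section~$\ref{sec=constr}$, take $R=F$. Let $C$ be an algebra, and let $w\in C^2\otimes F$ satisfy $w^2=0$. Then there is a homomorphism $\psi\colon A^H\to C$ with $\psi(u)=w$.
\end{lem}

\begin{proof}
Place $F^\vee$ in degree two, and let $\iota\in F^\vee\otimes F$ be the canonical element. Let $Q$ be the quotient of $\Sym(F^\vee)$ by the ideal generated by the elements $(\mathrm{id}\otimes\ell)(\iota^2)$, $\ell\in F^\vee$. Homomorphisms from $Q$ to $C$ correspond to elements of $C^2\otimes F$ with square zero. Since $u^2=0$, we obtain a homomorphism $Q\to A^H$ with $\iota\mapsto u$. It suffices to show that this is an isomorphism after tensoring with $\CC$.

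We have $F\otimes\CC=\prod_\sigma\CC$, where $\sigma$ runs over the embeddings of $F$ into $\CC$. Accordingly,
\[
Q\otimes\CC=\bigotimes_\sigma\CC[\iota_\sigma]/(\iota_\sigma^2),\qquad
A\otimes\CC=\bigotimes_\sigma\ext^*_\CC(u_{1,\sigma},u_{2,\sigma}),
\]
where the products over $\sigma$ are taken over $\CC$. Our homomorphism sends $\iota_\sigma$ to $u_{1,\sigma}u_{2,\sigma}$. The group $H$ is Zariski dense in $\prod_\sigma\SL_2(\CC)$. So $A^H\otimes\CC$ is the tensor product of the invariants of the factors. The invariants of the $\sigma$-th factor have basis $1$, $u_{1,\sigma}u_{2,\sigma}$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm=main}$]
By Lemma~\ref{lem=nec}, it remains to show that $\partial z=0$ implies $z\in\II_k$. Choose a number field $F\subset\RR$ such that $z\in\ext^kP$ for $P=H^1(S;F)$. Then the $\xi_i$ and $\theta$ have coefficients in $F$. Let $I\subset E$ be the ideal generated by
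\begin{equation}\label{eq=ideal}
(\mathrm{id}\otimes\ell)(\theta\xi_i)\in E^3\qquad(1\leq i\leq 2g,\ \ell\in F^\vee).
\end{equation}
The condition $\partial z=0$ says exactly that $I\cap E^k$ annihilates $z$.

Set $C=(E/I)\otimes H^*(S;\QQ)$ and
\[
w=\omega+\gamma_P+\theta\in C^2\otimes F .
\]
Since $e_ie_j=b(e_i,e_j)\omega$ and the $\xi_i$ anticommute with the $e_j$, we have $\gamma_P^2=-2\theta\omega$. By \eqref{eq=ideal}, $\theta\xi_i=0$ in $C\otimes F$. This implies $\theta\gamma_P=0$ and $\theta^2=0$. Finally, $\omega^2=\omega\gamma_P=0$ because $S$ has dimension two. Therefore
\[
w^2=\gamma_P^2+2\theta\omega=0 .
\]
Lemma~\ref{lem=universal} provides $\psi\colon A^H\to C$ with $\psi(u)=w$. Proposition~\ref{prop=key}, with $\eta=\chi\omega$, provides a Maurer--Cartan element of class $(\chi\omega,w)$. By Proposition~\ref{prop=cycles}, $z\in\II_k$.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor=count}$]
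By Theorem~\ref{thm=main}, the space $\II_*\cap\ext^*H^1(S;F)$ is dual to $E/I$, with $I$ as in \eqref{eq=ideal}. As in Lemma~\ref{lem=universal}, $(E/I)\otimes\CC$ is the tensor product of $d$ copies of $\ext^*_\CC\CC^{2g}/(b\wedge\CC^{2g})$. By the Lefschetz decomposition, $\ext^*_\CC\CC^{2g}/(b)$ has dimension $\binom{2g}{j}-\binom{2g}{j-2}$ in degree $j\leq g$, and it vanishes in higher degrees. The ideals $(b)$ and $(b\wedge\CC^{2g})$ differ only by the line $\CC b$ in degree two. This gives the formula.
\end{proof}

\section{Proofs of the versions for arbitrary real fluxes}\label{sec=real}

\begin{proof}[Proof of Theorem~$\ref{thm=subspace}$]
Suppose that $\ext^3U\subset\II_3$. Then $T$ vanishes on $U$ by Lemma~\ref{lem=nec}. If $b(x,y)\neq0$ for some $x,y\in U$, the equation $T(x,y,z)=0$ shows that every $z\in U$ lies in $\RR x+\RR y$. So $U$ is isotropic or a plane.

For the converse, let $P\subset U$ be a finite-dimensional $\QQ$-subspace. It suffices to verify the hypothesis of Proposition~\ref{prop=cycles} for $I=0$, that is, for $C=E\otimes H^*(S;\QQ)$.

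First, suppose that $U$ is a non-isotropic plane. Choose a real basis $x,y$ of $U$ with $b(x,y)=1$, and write $\gamma_P=\lambda x+\mu y$ with $\lambda,\mu\in E^1\otimes\RR$. The elements $x+\mu$ and $y-\lambda$ lie in $C^1\otimes R$ for some finite-dimensional $\QQ$-subspace $R\subset\RR$. We apply Section~\ref{sec=constr} to this $R$ and to $F=\QQ$. Since $A$ is a free algebra, there is a homomorphism $\psi\colon A\to C$ with $\psi(u_1)=x+\mu$ and $\psi(u_2)=y-\lambda$. It satisfies
\[
\psi(u)=(x+\mu)(y-\lambda)=\omega+\gamma_P+\lambda\mu .
\]
Proposition~\ref{prop=key}, applied to $\psi|_{A^H}$ and $\eta=\chi\omega$, gives the required element.

Next, suppose that $U$ is isotropic. Then $\theta=0$, so $\gamma_P^2=0$ in $C\otimes\RR$. Choose a $\QQ$-linear section $c\colon\QQ\oplus\RR\to L_1$ of $L_1\to H_1(L)$, and set
\[
t_0=(\mathrm{id}\otimes c)(\chi\omega,\ \omega+\gamma_P)\in C^2\otimes L_1 .
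\]
Then $dt_0=0$. Only $\gamma_P$ contributes to the cycle $[t_0,t_0]\in E^2\omega\otimes L_2$. By Lemma~\ref{lem=white}, its homology class is
\[
\beta(\gamma_P,\gamma_P)=\beta(1,\gamma_P^2)=0 .
\]
Hence $dt_1=-\frac12[t_0,t_0]$ for some $t_1\in E^2\omega\otimes L_3$. Since $S$ has dimension two, $[t_0,t_1]=[t_1,t_1]=0$. So $t_0+t_1$ is a Maurer--Cartan element of class $(\chi\omega,\omega+\gamma_P)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm=three}$]
By Lemma~\ref{lem=nec}, $T$ induces a map $\ext^3V/\II_3\to V$. We show that it is bijective. Fix a symplectic basis $x_1,y_1,\dots,x_g,y_g$ of $V$. By Theorem~\ref{thm=subspace}, the quotient is spanned by the classes
\[
[p,q,r]_{i,z}=px_i\wedge qy_i\wedge rz,
\]
where $p,q,r\in\RR$ and $z$ is a basis vector other than $x_i$ and $y_i$. Indeed, every other triple of multiples of basis vectors lies in an isotropic subspace or in a plane.

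The class $px_i\wedge q(y_i+rz)\wedge(y_i+rz)$ comes from a plane, so it vanishes in the quotient. We expand it and discard the two terms that come from planes. This gives $[p,q,r]_{i,z}=[p,1,qr]_{i,z}$. The same argument with the roles of $x_i$ and $y_i$ exchanged then gives
\[
[p,q,r]_{i,z}=[1,1,pqr]_{i,z}.
\]
Now let $i\neq j$ and $z\notin\{x_i,y_i,x_j,y_j\}$. The vectors $x_i+x_j$, $y_i-y_j$ and $rz$ span an isotropic subspace. Expanding their product, we obtain $[1,1,r]_{i,z}=[1,1,r]_{j,z}$.

Since $g\geq2$, an admissible index $i$ exists for every basis vector $z$. It follows that $rz\mapsto[1,1,r]_{i,z}$ defines a surjective $\QQ$-linear map $V\to\ext^3V/\II_3$. Its composition with $T$ is the identity of $V$. Hence both maps are bijective.
\end{proof}

\end{document}
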